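\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcounter{claimcounter}[theorem]
\newenvironment{claim}{\refstepcounter{claimcounter}\par\smallskip\noindent\textit{Claim \theclaimcounter:}}{\par\smallskip}
\newenvironment{claimproof}{\par\noindent\textit{Proof:}}{\hfill$\triangle$\par\smallskip}
\setenumerate{label={\normalfont(\textit{\roman*})},wide}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bb}{\mathbf}
\newcommand{\e}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Pos}{\operatorname{Pos}}
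\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[2]{\left\{ #1 \ \middle| \ #2 \right\}}

\begin{document}

\title{On densities of zeros and signs of regular sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the question of whether the zero set and the positivity set of a $k$-regular sequence must have a logarithmic density. For zeros the answer is yes, over any field. For signs of integer sequences it is yes if the sequence grows like $n^{o(1)}$ or has a completely reducible linear representation. In general it is no: for each $\e>0$, positivity sets of regular sequences of growth $O(n^\e)$ realise every pair of lower and upper densities that a computable set can have.
\end{abstract}

\maketitle

\section{Introduction}

Regular sequences were introduced by Allouche and Shallit \cite{AS92} as a counterpart of automatic sequences for infinite alphabets. Fix a base $k \geq 2$. A sequence $\bb a = (a_n)_{n=0}^\infty$ with values in $\ZZ$ or in a field is \emph{$k$-regular} if its $k$-kernel
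\[
\set{ (a_{k^i n + r})_{n=0}^\infty }{ i \geq 0,\ 0 \leq r < k^i }
\]
spans a finitely generated module. Equivalently, $a_n$ is computed from the digits of $n$ by a weighted automaton. Examples include polynomials, digit sums, valuations and Stern's sequence. The regular sequences with finitely many values are exactly the automatic ones.

How often does such a sequence vanish, and how often is it positive? For two neighbouring classes of sequences the answer is well understood. Cobham \cite{Cobham} proved that each level set of an automatic sequence has a logarithmic density, although it may lack a natural density, and Bell \cite{Bell} extended this to morphic sequences. For a linear recurrence sequence in characteristic zero, the Skolem--Mahler--Lech theorem shows that the zero set has a density. Bell and Gerhold \cite{BG} proved the same for the positivity set
\[
\Pos(\bb a) := \set{n \in \NN_0}{a_n > 0}
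\]
of a real linear recurrence sequence, and Kelmendi \cite{Kelmendi} showed that for rational recurrences this density can be computed to any precision.

For regular sequences there is a precise theory of summatory functions \cite{HK}. However, sums are typically dominated by a few large terms, and they say little about a typical term. To our knowledge, the existence of logarithmic densities for zero sets and positivity sets of regular sequences has remained open. We resolve both questions, and the two answers turn out to be different.

In Section \ref{sec:basic} we attach to each regular sequence a random walk on a connected algebraic group, and we reduce the existence of densities to a statement about this walk. The matrices that define a regular sequence may be singular. We remove this difficulty by passing to a product of minimal rank, a familiar device in the theory of random walks on semigroups \cite{HM}.

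In Section \ref{sec:zeros} we show that the zero set of a regular sequence over any field has a logarithmic density (Theorem \ref{thm:zeros}). It follows that every finite word has a logarithmic frequency in every regular sequence, which extends Cobham's result. The main ingredient is an argument of Furstenberg \cite{Furstenberg}. For invertible matrices, closely related results on escape from subvarieties appear in \cite{Aoun}.

In Section \ref{sec:signs} we turn to signs of integer sequences. We prove that $\Pos(\bb a)$ has a logarithmic density if $\abs{a_n} \leq n^{o(1)}$ (Theorem \ref{thm:slow}), and also if $\bb a$ has a completely reducible linear representation (Theorem \ref{thm:reductive}). The group is unipotent in the first case and reductive in the second. The nearest earlier results are limit theorems on nilpotent groups \cite{BB} and the work of Benoist and Quint on random walks on projective spaces \cite{BQ-proj}.

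In Section \ref{sec:wild} we show that the theorem of Bell and Gerhold has no analogue for general regular sequences. Already for growth $O(n^\e)$, the lower and upper logarithmic densities of $\Pos(\bb a)$ can be $0$ and $1$, so the growth condition above is sharp. In fact, we determine all pairs of densities that occur (Theorem \ref{thm:wild}). As consequences, existence of the density is undecidable, and a language accepted by a probabilistic automaton need not have a density even in the sense of Ces\`aro.

\subsection{Notation}
We write $\NN_0 = \{0,1,2,\dots\}$ and $\Sigma_k = \{0,1,\dots,k-1\}$. For a word $w$, its length is $\abs{w}$, the number of zeros in it is $\abs{w}_0$, and its prefix of length $L$ is $w_{[0,L)}$. The integer with base-$k$ digits $w$, most significant first, is $[w]_k$. The expansion of $n$ without leading zeros is $(n)_k$.

The lower and upper densities of $E \subseteq \NN_0$ are $\underline{d}(E)$ and $\overline{d}(E)$. Their logarithmic versions $\underline{d}^{\log}(E)$ and $\overline{d}^{\log}(E)$ are the lower and upper limits of
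\[
\frac{1}{\log N} \sum_{n=1}^{N} \frac{1_E(n)}{n}.
\]
Recall that $\underline d \leq \underline d^{\log} \leq \overline d^{\log} \leq \overline d$. A sequence $(c_n)$ has a \emph{Ces\`aro limit} if $\frac1N\sum_{n<N} c_n$ converges. The letter $\omega$ stands for an infinite word of independent, uniformly distributed digits from $\Sigma_k$.

\section{Basic properties}\label{sec:basic}

Let $\bb a$ be $k$-regular. Choose a basis of the module spanned by its kernel, and let $x(n)$ be the column vector formed by the $n$-th terms of the $d$ basis sequences. There are matrices $M(i)$ and a row vector $\lambda$ with $x(kn+i) = M(i)x(n)$ for $i \in \Sigma_k$ and $a_n = \lambda x(n)$. Extend $M$ to words by the rule $M(uv) = M(v)M(u)$ and put $\gamma = x(0)$. Then
\begin{equation}\label{eq:rep}
a_{[w]_k} = \lambda M(w) \gamma \qquad \text{for all } w \in \Sigma_k^*.
\end{equation}
Any triple $(\lambda,M,\gamma)$ satisfying \eqref{eq:rep} is a \emph{linear representation} of $\bb a$.

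Logarithmic densities can be handled by freezing the leading digits and choosing the others at random.

\begin{lemma}\label{lem:criterion}
Let $E \subseteq \NN_0$. Suppose that for each $u \in \Sigma_k^*$ the sequence $L \mapsto \PP([u\omega_{[0,L)}]_k \in E)$ has a Ces\`aro limit $c(u)$. Then $E$ has a logarithmic density.
\end{lemma}
\begin{proof}
Fix $t \geq 1$ and let $u$ range over the words of length $t$ that do not begin with $0$. For $\abs{v} = L$ we have $1/[uv]_k = (1+O(k^{1-t}))k^{-L}/[u]_k$. Thus, the sum of $1/n$ over those $n \in E$ which have at least $t$ and fewer than $t+\Lambda$ digits is
\[
\big(1+O(k^{1-t})\big) \sum_u \frac{1}{[u]_k} \sum_{L<\Lambda} \PP\big([u\omega_{[0,L)}]_k \in E\big).
\]
In computing logarithmic densities we may restrict $N$ to powers of $k$. Since $\sum_u 1/[u]_k \leq k$, both $\underline d^{\log}(E)$ and $\overline d^{\log}(E)$ lie within $O(k^{2-t})$ of $\frac{1}{\log k}\sum_u c(u)/[u]_k$. It remains to let $t \to \infty$.
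\end{proof}

We now construct the random walk attached to a linear representation over a field $\KK$. Pick a word $z$ for which the rank $r$ of $M(z)$ is least possible. Replacing $z$ with $1z10^{\abs{z}+1}$, we may assume that $z$ is non-empty and that two occurrences of $z$ never overlap. Let $V$ be the image of $M(z)$.

If a word $v$ ends with $z$, then $M(v)V \subseteq V$. Moreover, $M(v)V$ is the image of $M(zv)$, so it has dimension at least $r$. Hence
\[
\rho(v) := M(v)|_V \in \GL(V).
\]
These maps, together with the identity, form a monoid $\Gamma$. Its Zariski closure $G$ in $\GL(V)$ is a group, because for $g \in G$ the chain of closed sets $G \supseteq gG \supseteq g^2G \supseteq \dots$ stabilises. Let $H$ be the identity component of $G$ in the Zariski topology. This is an open normal subgroup of finite index. In particular, $\Gamma$ meets each coset of $H$, and $\Gamma \cap H$ is dense in $H$.

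Let us say that a word $v$ is a \emph{return} if it ends with $z$ and $\rho(v) \in H$. An \emph{excursion} is a return with no shorter return as a prefix. Since occurrences of $z$ do not overlap, each return is a concatenation of excursions.

Any word can be extended to a return by a bounded number of digits: we append $z$, and then a word from a fixed finite list which corrects the coset of $H$. It follows that almost surely $\omega = e_0e_1e_2\dots$, where the $e_i$ are independent, identically distributed excursions and $\PP(\abs{e_i} > L)$ decays exponentially in $L$. Put
\[
g_i := \rho(e_i), \qquad X_n := g_n \cdots g_2 g_1,
\]
and let $\mu$ be the law of $g_1$. The support of $\mu$ generates a Zariski dense submonoid of $H$. We keep this notation throughout Sections \ref{sec:zeros} and \ref{sec:signs}.

\begin{proposition}\label{prop:reduction}
Let $S \subseteq \KK$. Suppose that $\PP(\varphi(X_n x) \in S)$ has a Ces\`aro limit for each $x \in V$ and each linear functional $\varphi$ on $V$. Then $\set{n}{a_n \in S}$ has a logarithmic density.
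\end{proposition}
\begin{proof}
Let $Y$ be the set of words with no return as a prefix, and let
\[
\tau := \EE\abs{e_0} = \sum_{y \in Y} k^{-\abs{y}}.
\]
Each prefix of $\omega$ with length in the interval $[\abs{e_0}, \abs{e_0 \dots e_N})$ has a unique factorisation $e_0 \dots e_n y$ with $n < N$ and $y \in Y$. Given $e_0,\dots,e_n$, the word $y$ comes next with probability $k^{-\abs{y}}$. For each word $u$ we have $M(ue_0)\gamma \in V$ and
\[
a_{[ue_0\dots e_n y]_k} = \lambda M(y) X_n M(ue_0)\gamma.
\]
For a large integer $\Lambda$, take $N = \lfloor \Lambda/\tau \rfloor$. By the law of large numbers, the length of $e_0\dots e_N$ differs from $\Lambda$ by $o(\Lambda)$ in mean. Therefore
\[
\sum_{L<\Lambda} \PP\big(a_{[u\omega_{[0,L)}]_k} \in S\big)
= \sum_{e,y} k^{-\abs{e}-\abs{y}} \sum_{n<N} \PP\big(\lambda M(y) X_n M(ue)\gamma \in S\big) + o(\Lambda),
\]
where $e$ runs over excursions and $y$ over $Y$. After division by $\Lambda$, the right-hand side converges, by the hypothesis and dominated convergence. Now apply Lemma \ref{lem:criterion}.
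\end{proof}

\section{Zeros}\label{sec:zeros}

The following lemma is a finitely additive form of Furstenberg's argument \cite{Furstenberg} that stationary measures do not charge proper subspaces.

\begin{lemma}\label{lem:furstenberg}
Let $U$ be a subquotient of the $H$-module $V$, and let $\nu$ be a finitely additive probability measure on the algebra of sets generated by the subspaces of $U$. Suppose that $\nu(\{0\}) = 0$ and that
\begin{equation}\label{eq:stationary}
\nu(W) = \sum_g \mu(g)\nu(g^{-1}W) \qquad \text{for each subspace } W.
\end{equation}
Then $\nu(W) = 0$ for each subspace $W$ which contains no non-zero $H$-invariant subspace.
\end{lemma}
\begin{proof}
Let $\mathcal W$ be the family of subspaces in question. It is closed under the action of $H$ and under passing to subspaces. Suppose that some member of $\mathcal W$ has positive measure, and let $s \geq 1$ be the least dimension of such a member.

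Distinct $s$-dimensional members of $\mathcal W$ meet in null sets. Hence at most $1/\delta$ of them have measure at least $\delta$, and the largest measure is attained on a finite non-empty family $\mathcal F$. By \eqref{eq:stationary}, each element of the support of $\mu$ permutes $\mathcal F$. By Zariski density, so does each element of $H$. The stabiliser of any $W \in \mathcal F$ is then a closed subgroup of finite index in the connected group $H$. Thus $W$ is invariant, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:zeros}
Let $\bb a$ be a $k$-regular sequence over any field. Then $\set{n}{a_n = 0}$ has a logarithmic density.
\end{theorem}
\begin{proof}
We verify the hypothesis of Proposition \ref{prop:reduction} with $S = \{0\}$. Given $x$ and $\varphi$, let $V_0$ be the largest $H$-invariant subspace of $\ker \varphi$. If $x \in V_0$, then $\varphi(X_nx) = 0$ for all $n$.

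Otherwise, we claim that the Ces\`aro limit of $\PP(\varphi(X_nx) = 0)$ is $0$. Let $\bar x \neq 0$ be the image of $x$ in $U = V/V_0$. Taking the limit along an arbitrary non-principal ultrafilter, define
\[
\nu(A) := \lim_N \frac1N \sum_{n<N} \PP(X_n \bar x \in A) \qquad \text{for } A \subseteq U.
\]
Then $\nu$ is finitely additive and $\nu(\{0\}) = 0$. We also have
\[
\PP(X_{n+1}\bar x \in W) = \sum_g \mu(g) \PP(X_n \bar x \in g^{-1}W),
\]
and the series converges uniformly in $n$, so \eqref{eq:stationary} holds. Lemma \ref{lem:furstenberg} gives $\nu(\ker\varphi/V_0) = 0$. Since the ultrafilter was arbitrary, the claim follows.
\end{proof}

\begin{corollary}
Let $\bb a$ be a $k$-regular sequence over a field $\KK$ and let $c_0,\dots,c_s \in \KK$. Then $\set{n}{a_{n+i} = c_i \text{ for all } 0 \leq i \leq s}$ has a logarithmic density.
\end{corollary}
\begin{proof}
Regular sequences form a ring which is closed under shifts \cite{AS92}. Hence Theorem \ref{thm:zeros} applies to each product $\prod_{i \in I}(a_{n+i} - c_i)$, and so every union of the sets $\set{n}{a_{n+i} = c_i}$ has a logarithmic density. Inclusion--exclusion gives the same for their intersection.
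\end{proof}

One cannot hope to show that the zero set is automatic up to a set of density zero. For example, write the binary expansion of $n$, padded with leading zeros, as $\dots 01^y01^x$ and put $a_n = y - x^2$. This sequence is $2$-regular, and its zero set has the irrational density $\sum_{x \geq 0} 2^{-x^2-x-2}$. The density of an automatic set is rational whenever it exists \cite{Cobham}.

\section{Signs}\label{sec:signs}

In this section $\bb a$ takes integer values, and we apply Proposition \ref{prop:reduction} with $\KK = \RR$ and $S = (0,\infty)$.

\subsection{Slowly growing sequences}

The next theorem covers, for instance, all integer polynomials in digit sums and in the numbers of occurrences of contiguous or scattered patterns of digits.

\begin{theorem}\label{thm:slow}
Let $\bb a$ be a $k$-regular sequence of integers such that $a_n = O_\e(n^\e)$ for each $\e > 0$. Then $\Pos(\bb a)$ has a logarithmic density.
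\end{theorem}
\begin{proof}
We use the representation obtained from a basis of the module spanned by the kernel. The basis sequences obey the same growth bound as $\bb a$. They are linearly independent, so the vectors $x(n)$ span $\RR^d$. The identity $M(w)x(n) = x([(n)_kw]_k)$ now shows that
\begin{equation}\label{eq:subexp}
\norm{M(w)} \leq e^{o(\abs{w})} \qquad \text{as } \abs{w} \to \infty.
\end{equation}
In particular, $\EE\norm{g_1}^2 < \infty$.

Applying \eqref{eq:subexp} to powers of $w$, we see that the integer matrix $M(w)$ has spectral radius at most $1$. By Kronecker's theorem, its non-zero eigenvalues are roots of unity of degree at most $d$. Thus, only finitely many characteristic polynomials occur in $\Gamma$, and hence also in $G$. The characteristic polynomial is then constant on the connected group $H$, so $H$ is unipotent. By Kolchin's theorem, $H$ is upper unitriangular in a suitable basis of $V$.

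We may therefore write
\[
g_i = \bar g + \sum_{\alpha=1}^{m} \xi_i^{\alpha} T_\alpha,
\]
where $\bar g = \EE g_1$ is unitriangular, the matrices $T_\alpha$ are strictly upper triangular, and the vectors $(\xi_i^1,\dots,\xi_i^m)$ are independent and identically distributed, with mean zero and identity covariance. Expanding the product $X_n$, we obtain
\[
\varphi(X_nx) = \sum_{s<r}\ \sum_{\alpha \in \{1,\dots,m\}^s}\ \sum_{1 \leq i_1 < \dots < i_s \leq n} P_\alpha(i_1,\dots,i_s,n)\, \xi_{i_1}^{\alpha_1}\cdots\xi_{i_s}^{\alpha_s},
\]
where
\[
P_\alpha(i_1,\dots,i_s,n) = \varphi\big(\bar g^{\,n-i_s} T_{\alpha_s} \bar g^{\,i_s-i_{s-1}-1} \cdots T_{\alpha_1} \bar g^{\,i_1-1} x\big).
\]
For $s=0$ this is read as $\varphi(\bar g^{\,n}x)$. Each $P_\alpha$ is a polynomial, since $\bar g$ is unipotent.

If all the $P_\alpha$ vanish, there is nothing to prove. Otherwise, let $D$ be the largest of the numbers $\deg P_\alpha + s/2$. Then, uniformly in the range of summation,
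\[
n^{s/2-D}P_\alpha(i_1,\dots,i_s,n) = Q_\alpha(i_1/n,\dots,i_s/n) + O(n^{-1/2})
\]
for certain polynomials $Q_\alpha$, not all zero. We claim that $n^{-D}\varphi(X_nx)$ converges in law to the sum of iterated It\^o integrals
\[
Z = \sum_{s,\alpha} \int_{0<t_1<\dots<t_s<1} Q_\alpha(t_1,\dots,t_s)\, dB^{\alpha_1}_{t_1}\cdots dB^{\alpha_s}_{t_s},
\]
where $B^1,\dots,B^m$ are independent Brownian motions. To see this, approximate each $Q_\alpha$ in $L^2$ of the simplex by a linear combination of indicators of products of disjoint intervals. For such integrands the convergence follows from the multivariate central limit theorem. The products $\xi_{i_1}^{\alpha_1}\cdots\xi_{i_s}^{\alpha_s}$ are orthonormal, so the error made in the sums is small in $L^2$ for all large $n$. The It\^o isometry gives the same for the integrals.

By the same isometry, $\EE Z^2 > 0$. A theorem of Shigekawa \cite{Shigekawa} asserts that a finite sum of multiple Wiener integrals is either constant or has an absolutely continuous law. In both cases $\PP(Z=0) = 0$. Hence $\PP(\varphi(X_nx) > 0) \to \PP(Z>0)$, and Proposition \ref{prop:reduction} applies.
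\end{proof}

\subsection{Completely reducible representations}

A linear representation is \emph{completely reducible} if $\RR^d$ is a direct sum of subspaces which are invariant and irreducible under the family of matrices $M(i)$, $i \in \Sigma_k$. This holds for a generic choice of matrices. It also holds, for example, for the natural representation of any polynomial in two consecutive terms of Stern's sequence.

\begin{theorem}\label{thm:reductive}
Let $\bb a$ be a $k$-regular sequence which has a completely reducible linear representation with integer entries. Then $\Pos(\bb a)$ has a logarithmic density.
\end{theorem}

We first check that the theory of random walks on reductive groups is applicable.

\begin{lemma}\label{lem:reductive}
Under the assumptions of Theorem \ref{thm:reductive}, the $H$-module $V$ is semisimple, so $H$ is reductive. Moreover, $\EE \max(\norm{g_1},\|g_1^{-1}\|)^\delta < \infty$ for some $\delta > 0$.
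\end{lemma}
\begin{proof}
Write $\RR^d = \bigoplus_i U_i$ with $U_i$ irreducible. Then $V = \bigoplus_i M(z)U_i$, and the summands are $\Gamma$-invariant. If $x \in M(z)U_i$ is non-zero, then the vectors $\rho(vz)x = M(z)M(v)x$ with $v \in \Sigma_k^*$ span $M(z)U_i$. Thus $V$ is semisimple under $G$, and by Clifford's theorem also under $H$.

The map $g_1$ sends the lattice $V \cap \ZZ^d$ into itself, so $\abs{\det g_1} \geq 1$. Hence both $\norm{g_1}$ and $\|g_1^{-1}\|$ are at most $e^{O(\abs{e_1})}$. It remains to recall that $\abs{e_1}$ has an exponential tail.
\end{proof}

Let $\mathfrak h$ be the Lie algebra of $H$, let $\mathfrak a$ be the Lie algebra of a maximal split torus, and let $\kappa \colon H \to \mathfrak a$ be the Cartan projection. Let $C$ and $P$ be the corresponding maximal compact and minimal parabolic subgroups, so that $H = CP$. Consider an irreducible algebraic real representation $U$ of $H$ with a $C$-invariant Euclidean norm. Let $\chi \in \mathfrak a^*$ be its highest restricted weight and $U^+$ the corresponding weight space. For a Zariski dense walk with an exponential moment, the following facts are proved in \cite{BQ-book}; for the last one see also \cite{BQ-clt}.
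\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} We have $\log\norm{g}_U = \chi(\kappa(g)) + O(1)$ for $g \in H$. Each element of $P$ acts on $U^+$ as a similarity, whose ratio depends on $U$ only through $\chi$.
\item\label{R2} The top Lyapunov exponent of $X_n$ on $U$ has multiplicity $\dim U^+$. For each non-zero $x \in U$, almost surely $\inf_n \norm{X_nx}/\norm{X_n}_U > 0$.
\item\label{R3} There is $\sigma \in \mathfrak a$ such that $(\kappa(X_n) - n\sigma)/\sqrt n$ converges in law to a centred Gaussian vector $Z$, whose support contains $\mathfrak a \cap [\mathfrak h,\mathfrak h]$.
\end{enumerate}
Note that \ref{R1} and \ref{R2} remain true for an orthogonal sum of irreducible representations with the same highest weight.

\begin{proof}[Proof of Theorem \ref{thm:reductive}]
Fix $x$ and $\varphi$. Passing to a quotient of $V$, we may assume that $\ker\varphi$ contains no non-zero invariant subspace. Group the irreducible summands according to their highest weights, writing $V = \bigoplus_\chi U_\chi$ and $x = \sum_\chi x_\chi$. From now on we only consider weights $\chi$ with $x_\chi \neq 0$, and we may assume that there is at least one.

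Let $E_{\chi,n}$ be the event that $\chi(\kappa(X_n)) > \chi'(\kappa(X_n))$ for all $\chi' \neq \chi$. On this event the component $X_nx_\chi$ will decide the sign. Our plan is to show that the choice of the dominant component decouples from its direction.

\begin{claim}\label{cl:dominant}
For $\chi \neq \chi'$ we have $\abs{(\chi-\chi')(\kappa(X_n))} \to \infty$ in probability. For each fixed $s$ we have $\PP(E_{\chi,n} \triangle E_{\chi,n+s}) \to 0$. For each bounded measurable function $F$ of $(g_i)_{i \geq 1}$, the sequence $\EE(F 1_{E_{\chi,n}})$ converges.
\end{claim}
\begin{claimproof}
We first show that either $(\chi-\chi')(\sigma) \neq 0$ or $(\chi-\chi')(Z)$ has positive variance. This follows from \ref{R3} unless $\chi-\chi'$ vanishes on $\mathfrak a \cap [\mathfrak h,\mathfrak h]$. In that case, $(\chi-\chi')(\kappa(g))$ is a non-zero constant multiple of $\log\abs{\eta(g)}$ for a non-trivial real algebraic character $\eta$ of $H$. By Zariski density, $\eta^2$ is not identically $1$ on the support of $\mu$. Hence $(\chi-\chi')(\kappa(X_n))$ is a sum of independent copies of a random variable with non-zero mean or positive variance, as needed.

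This proves the first assertion. It also shows that $\PP(E_{\chi,n})$ tends to the probability that $\chi$ maximises the pair $(\chi(\sigma),\chi(Z))$ in the lexicographic order.

By \ref{R1}, adding or removing $s$ factors at either end of $X_n$ changes each $\chi(\kappa(X_n))$ by an amount which is bounded in probability. It therefore changes $E_{\chi,n}$ by an event of probability $o(1)$. This gives the second assertion, and also the third when $F$ depends only on $g_1,\dots,g_s$. Such functions, with $s$ arbitrary, are dense in $L^1$.
\end{claimproof}

Now fix $\chi$ and put $y_n := X_nx_\chi/\norm{X_nx_\chi}$.

\begin{claim}\label{cl:direction}
For each continuous function $\psi$ on the unit sphere of $U_\chi$ there is a bounded measurable function $F$ of $(g_i)_{i \geq 1}$ such that
\[
\lim_{t\to\infty}\limsup_{n\to\infty}\ \EE\Big|\frac1t\sum_{s<t}\psi(y_{n+s}) - F\Big| = 0.
\]
\end{claim}
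\begin{claimproof}
The $H$-orbit $\mathcal O$ of $U_\chi^+$ in the Grassmannian is compact. By \ref{R1}, each $g \in H$ maps each $W \in \mathcal O$ onto $gW$ by a similarity. Choose $W \in \mathcal O$ at random, independently of the walk, according to a $\mu$-stationary measure.

By the Oseledets theorem and \ref{R2}, the vectors in $U_\chi$ which grow at less than the top rate form a subspace of codimension $\dim W$. Almost surely this subspace does not contain $x_\chi$. Almost surely it also meets $W$ trivially, because all non-zero vectors in $W$ grow at the same rate and \ref{R2} applies to any one of them. Projecting $x_\chi$ onto $W$ along this subspace and normalising, we obtain a unit vector $y \in W$ with
\begin{equation}\label{eq:shadow}
\big\| y_n - X_ny/\norm{X_ny} \big\| \to 0 \qquad \text{almost surely.}
\end{equation}

Consider the transformation
\[
T\big((g_i)_{i \geq 1},W,v\big) = \big((g_{i+1})_{i \geq 1},\, g_1W,\, g_1v/\norm{g_1v}\big),
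\]
where $v$ ranges over the unit sphere of $W$. We call these spheres fibres and equip them with the uniform measure. Then $T$ preserves the measure and is isometric on fibres. Thus, the Birkhoff averages $A_t$ of the function $\psi(v)$ are equicontinuous on each fibre. They converge almost everywhere, so they converge uniformly on almost every fibre, to a $T$-invariant function $\psi^*$. If $\Delta_t$ denotes the supremum of $\abs{A_t - \psi^*}$ over the fibre, then $\EE\Delta_t \to 0$.

Let $F := \psi^*((g_i)_{i \geq 1},W,y)$. By \eqref{eq:shadow}, $F$ is the Ces\`aro limit of $\psi(y_n)$, so it does not depend on $W$. By \eqref{eq:shadow} and the invariance of $\psi^*$ and of the measure, the upper limit in the claim is at most $\EE\Delta_t$.
\end{claimproof}

Up to an error $o(1)$, the Ces\`aro means of $\EE(\psi(y_n)1_{E_{\chi,n}})$ agree with those of
\[
\EE\Big(1_{E_{\chi,n}} \cdot \frac1t\sum_{s<t}\psi(y_{n+s})\Big)
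\]
for each fixed $t$, by Claim \ref{cl:dominant}. Letting $t \to \infty$ and using both claims, we conclude that $\EE(\psi(y_n)1_{E_{\chi,n}})$ has a Ces\`aro limit for each continuous $\psi$.

Claim \ref{cl:direction} also shows that the Ces\`aro means of the laws of $y_n$ converge weakly. The limit is a stationary measure, and by Lemma \ref{lem:furstenberg} it gives no mass to $\ker\varphi$. Hence
\begin{equation}\label{eq:anti}
\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\sum_{n<N}\PP(\abs{\varphi(y_n)} \leq \delta) = 0.
\end{equation}
Approximating the indicator of $\{\varphi>0\}$ by continuous functions, we infer that $\PP(E_{\chi,n} \cap \{\varphi(y_n)>0\})$ has a Ces\`aro limit.

Finally, by \ref{R1}, \ref{R2} and Claim \ref{cl:dominant},
\[
1_{E_{\chi,n}}\Big(\frac{\varphi(X_nx)}{\norm{X_nx_\chi}} - \varphi(y_n)\Big) \to 0 \qquad \text{in probability.}
\]
In view of \eqref{eq:anti}, $\PP(E_{\chi,n} \cap \{\varphi(X_nx)>0\})$ has the same Ces\`aro limit. The events $E_{\chi,n}$ are disjoint and their union has probability $1-o(1)$. Summing over $\chi$ and applying Proposition \ref{prop:reduction} completes the proof.
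\end{proof}

\section{Arbitrary densities}\label{sec:wild}

Let us call a pair $(\alpha,\beta)$ \emph{admissible} if
\[
\alpha = \liminf_{j\to\infty}\delta_j, \qquad \beta = \limsup_{j\to\infty}\delta_j
\]
for a computable sequence of rationals $\delta_j \in [0,1]$. The lower and upper densities of a computable set, whether natural or logarithmic, clearly form an admissible pair; see \cite{DJS} for more on such densities. This applies in particular to the positivity set of a regular sequence of integers. We show that there is no other constraint.

\begin{theorem}\label{thm:wild}
Let $k \geq 2$, let $\e>0$ and let $(\alpha,\beta)$ be admissible. Then there is a $k$-regular sequence of integers $\bb a$ with $a_n = O(n^\e)$ such that $E = \Pos(\bb a)$ satisfies
\[
\underline d(E) = \underline d^{\log}(E) = \alpha, \qquad \overline d(E) = \overline d^{\log}(E) = \beta.
\]
\end{theorem}

The construction imitates a phenomenon found by Spitzer \cite{Spitzer}: for a real random walk $S_n$ with heavy-tailed steps, $\PP(S_n>0)$ need not have a Ces\`aro limit. We cut the expansion of $n$ into blocks, which play the role of steps. Clearing denominators allows each step to be a \emph{ratio} of two quantities computed by weighted automata. Such a ratio can be huge on blocks which record a correct computation and negligible on all others. The sign is then decided by the longest correct computation that happens to appear among the digits.

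By a \emph{series} we mean a function on words over a finite alphabet of the form $f(w) = \lambda M(w)\gamma$, with integer entries. We recall the standard closure properties \cite{BR}. Indicators of regular languages are series, and so are $\abs{w}$ and $c^{\abs{w}}$ for $c \in \ZZ$. Series are closed under integer linear combinations, pointwise products and composition with letter-to-letter morphisms. They are also closed under the Cauchy product
\[
(f * g)(w) = \sum_{w=uv} f(u)g(v),
\]
and under the star $f^* = \sum_{i \geq 0} f^{*i}$, provided that $f$ vanishes on the empty word. Lastly, if $\ell$ is a power of $k$ and $f$ is a series on $\Sigma_\ell^*$, then $n \mapsto f((n)_\ell)$ is $k$-regular \cite{AS92}.

A \emph{block} is a word over $\{0,1\}$ which ends with $00$ and contains no other occurrence of $00$.

\begin{lemma}\label{lem:encoding}
Let $(\delta_j)_{j=1}^\infty$ be a computable sequence of rationals in $[0,1]$. There are blocks $w_1,w_2,\dots$ and non-negative series $h,p,q$ on $\{0,1\}^*$ such that:
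\begin{enumerate}
\item $h(w) = 0$ if and only if $w = w_j$ for some $j$;
\item $q(w_j) \geq 1$ and $p(w_j) = \delta_j q(w_j)$ for all $j$;
\item $h(w)$, $p(w)$ and $q(w)$ are $O(1+\abs{w}^2)$;
\item $\abs{w_j}_0/\abs{w_j} \to 0$ and $\abs{w_{j+1}}/\abs{w_j} \to \infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a deterministic counter machine \cite{Minsky} which starts with empty counters and runs forever, visiting a distinguished state at times $t_1<t_2<\dots$. We arrange that at time $t_j$ two designated counters hold the numerator and the denominator of $\delta_j$. By making the machine keep track of its running time and idle before each output, we also ensure that $t_{j+1}/t_j \to \infty$.

Let $c_t \in \NN_0^s$ be the vector which lists the time $t$, the number of the current state and the contents of the counters. Then $c_{t+1} = c_t + \Delta(c_t)$, where $\Delta(c)$ depends only on the state and on which counters are empty. For $c = (x_1,\dots,x_s)$ put $\langle c\rangle = 1^{x_1+1}0\cdots1^{x_s+1}0$, and let
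\[
w_j := \langle c_0\rangle\langle c_1\rangle\cdots\langle c_{t_j}\rangle 0.
\]
This is a block. Its length has order $t_j^2$ and it contains $O(t_j)$ zeros, which gives (\textit{iv}).

Call a word \emph{well-formed} if it has the shape $\langle c'_0\rangle\cdots\langle c'_t\rangle0$, where $c'_0 = c_0$, each $c'_i$ lists a state of the machine, and $c'_t$ lists the distinguished state. These words form a regular language. On a well-formed word, let $p$ and $q$ be the two designated coordinates of $c'_t$, and let
\[
h := \sum_{i<t}\norm{c'_{i+1} - c'_i - \Delta(c'_i)}_2^2.
\]
On all other words, let $p=q=0$ and $h=1$. Properties (\textit{i})--(\textit{iii}) are immediate.

It remains to see that these functions are series. Regard $\norm{c'-c-\Delta(c)}_2^2$ as a function of the word $\langle c\rangle\langle c'\rangle$, extended by zero to all other words. On each of finitely many regular languages it is a polynomial in the lengths of the $2s$ runs of ones, so it is a series. Take its Cauchy product on the left with the indicator of concatenations of words $\langle c\rangle$, and on the right with the constant $1$. On well-formed words the result is $h$. The same reasoning applies to $p$ and $q$.
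\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
Let $(\delta_j)$ witness the admissibility of $(\alpha,\beta)$, and apply Lemma \ref{lem:encoding}. Each $w \in \{0,1\}^*$ factors uniquely as $b_1\cdots b_s v$, where the $b_i$ are blocks and $v$ does not contain $00$. For a block $b$ put $d(b) := 1+8^{\abs{b}}h(b)$, and define
\[
P(w) := \sum_{i=1}^s\frac{4^{\abs{b_i}}p(b_i)}{d(b_i)}, \qquad
Q(w) := \sum_{i=1}^s\frac{4^{\abs{b_i}}q(b_i)}{d(b_i)}, \qquad
D(w) := \prod_{i=1}^s d(b_i).
\]

\begin{claim}\label{cl:series}
The functions $DP$ and $DQ$ are series, and they are bounded by $e^{O(\abs{w})}$.
\end{claim}
\begin{claimproof}
Extend $d$ and $\tilde p(b) := 4^{\abs{b}}p(b)$ by zero outside the set of blocks. Let $R$ be the language of words which do not contain $00$. By uniqueness of the factorisation, $DP = d^* * \tilde p * d^* * 1_R$, and likewise for $DQ$. The bound follows from Lemma \ref{lem:encoding}(\textit{iii}).
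\end{claimproof}

Let $\ell = k^m$, where $m$ is a large integer. Suppose that $n$ has $L$ digits in base $\ell$, say $n = \sum_{i<L} n_i\ell^i$. Let $w(n) \in \{0,1\}^L$ be obtained from $(n)_\ell$ by replacing each non-zero digit with $1$, and let
\[
\theta(n) := \sum_{i<L}(n_i \bmod k)\,k^{-i-1}.
\]
The first $t$ base-$k$ digits of $\theta(n)$ depend only on $n \bmod \ell^t$, and all their values are equally frequent. Thus, $\theta(n)$ is uniformly distributed in $[0,1]$. Moreover, $k^L\theta(n)$ is the sum of $k^{\abs{u}}(c \bmod k)$ over all factorisations $(n)_\ell = ucv$ in which $c$ is a single digit, so it is given by a series. It follows from Claim \ref{cl:series} that
\[
a_n := k^L D(w(n))\big(P(w(n)) - \theta(n)Q(w(n))\big)
\]
is a $k$-regular sequence of integers. We have $\abs{a_n} \leq e^{O(L)}$ with a constant independent of $m$, so we can fix $m$ such that $a_n = O(n^\e)$. Whenever $Q(w(n))>0$,
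\begin{equation}\label{eq:sign}
a_n>0 \quad\text{if and only if}\quad \theta(n) < P(w(n))/Q(w(n)).
\end{equation}

It remains to study the ratio $P/Q$. Let $w$ be the prefix of length $L$ of an infinite binary word whose letters are independent and equal to $0$ with probability $1/\ell$. The successive blocks of the infinite word are independent, and each of them equals $w_j$ with probability
\[
\pi_j := \ell^{-\abs{w_j}_0}(1-1/\ell)^{\abs{w_j}-\abs{w_j}_0}.
\]
Put $A_j := 4^{\abs{w_j}}q(w_j)$. By Lemma \ref{lem:encoding}(\textit{iv}), for large $j$ we have $3^{-\abs{w_j}} \leq \pi_j \leq (1-1/\ell)^{\abs{w_j}}$, and hence $(4/3)^{\abs{w_j}} \leq \pi_jA_j \leq 5^{\abs{w_j}}$. Since $\abs{w_{j+1}}/\abs{w_j} \to \infty$, we obtain
\begin{equation}\label{eq:scales}
1+\sum_{i<j}\pi_iA_i = o(\pi_jA_j), \qquad \sum_{i>j}\pi_i = o(\pi_j).
\end{equation}

\begin{claim}\label{cl:ratio}
Suppose that $L,j \to \infty$ in such a way that $L\pi_j \to \infty$. Then, with probability $1-o(1)$, we have $Q(w)>0$ and
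\[
\inf_{i \geq j}\delta_i - o(1) \leq P(w)/Q(w) \leq \sup_{i \geq j}\delta_i + o(1).
\]
If in addition $L\sum_{i>j}\pi_i \to 0$, then $P(w)/Q(w) = \delta_j+o(1)$ with probability $1-o(1)$.
\end{claim}
\begin{claimproof}
Let $N_i$ be the number of blocks of $w$ which are equal to $w_i$. Any other block $b$ has $d(b) \geq 8^{\abs{b}}$, so it contributes $O(1)$ to $P$ and to $Q$. Hence
\[
P(w) = \sum_i\delta_iN_iA_i + O(L), \qquad Q(w) = \sum_iN_iA_i + O(L).
\]
There are at most $L$ blocks, so $\EE N_i \leq L\pi_i$. By the law of large numbers, with probability $1-o(1)$ there are at least $cL$ blocks, where $c>0$ is a constant. Chebyshev's inequality, applied to the first $\lfloor cL\rfloor$ blocks, then gives $N_j \geq cL\pi_j/2$ with probability $1-o(1)$. On the other hand, Markov's inequality and \eqref{eq:scales} show that
\[
L+\sum_{i<j}N_iA_i = o(L\pi_jA_j)
\]
with probability $1-o(1)$. When both estimates hold, $P(w)/Q(w)$ lies within $o(1)$ of a convex combination of those $\delta_i$ for which $i \geq j$ and $N_i>0$. This proves the first part. For the second part, note that $\PP(N_i>0 \text{ for some } i>j) \leq L\sum_{i>j}\pi_i$.
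\end{claimproof}

An event of probability $o(1)$ accounts for only $o(\ell^L)$ of the integers with $L$ digits. Apply Claim \ref{cl:ratio} with $j$ tending to infinity sufficiently slowly in terms of $L$. Together with \eqref{eq:sign} and the uniform distribution of $\theta(n)$, this gives
\begin{equation}\label{eq:outer}
\alpha \leq \underline d(E), \qquad \overline d(E) \leq \beta.
\end{equation}

By \eqref{eq:scales}, we can also choose integers $L_j$ and $L'_j$ with
\[
L_j\pi_j \to \infty, \qquad L'_j\sum_{i>j}\pi_i \to 0, \qquad L'_j/L_j \to \infty.
\]
The second part of Claim \ref{cl:ratio} holds uniformly for $L_j \leq L \leq L'_j$. Therefore
\begin{equation}\label{eq:plateau}
\frac{\#\set{n<N}{a_n>0}}{N} = \delta_j+o(1) \qquad \text{uniformly for } \ell^{2L_j} \leq N \leq \ell^{L'_j}.
\end{equation}
By partial summation, the logarithmic average of $1_E$ up to $\ell^{L'_j}$ is also $\delta_j+o(1)$. Hence $\underline d^{\log}(E) \leq \alpha$ and $\overline d^{\log}(E) \geq \beta$. In combination with \eqref{eq:outer}, this proves the theorem.
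\end{proof}

Taking $\delta_j = j \bmod 2$ gives the counterexample promised in the introduction. It can also be phrased in terms of languages.

\begin{corollary}
For each $k \geq 2$ and $\e>0$ there is a $k$-regular sequence of integers with $a_n = O(n^\e)$ whose positivity set has lower logarithmic density $0$ and upper logarithmic density $1$. Likewise, there is a language $\mathcal L \subseteq \Sigma_k^*$, accepted by a probabilistic finite automaton with a cut-point, such that the Ces\`aro means of $k^{-L}\#(\mathcal L \cap \Sigma_k^L)$ have lower limit $0$ and upper limit $1$.
\end{corollary}
\begin{proof}
Only the second statement needs an argument. By a theorem of Turakainen \cite{Turakainen}, each language of the form $\set{w}{\lambda M(w)\gamma>0}$ with real entries is accepted by such an automaton. Take $\mathcal L = \set{w}{a_{[w]_k}>0}$ and use \eqref{eq:plateau}.
\end{proof}

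The construction is effective. Consequently, the sufficient conditions of Section \ref{sec:signs} cannot be completed to a decidable criterion, and the algorithm of \cite{Kelmendi} has no counterpart for regular sequences.

\begin{corollary}
Given a linear representation of $\bb a$ with integer entries, it is undecidable whether $\Pos(\bb a)$ has a logarithmic density. Under the promise that $\Pos(\bb a)$ has natural density $0$ or $1$, it is undecidable which of the two holds.
\end{corollary}
\begin{proof}
Given a Turing machine, let $\eta_j = 1$ if it halts within $j$ steps and $\eta_j = 0$ otherwise. For the first statement apply the construction with $\delta_j = \eta_j\cdot(j \bmod 2)$, and for the second with $\delta_j = \eta_j$.
\end{proof}

The limit laws in the proof of Theorem \ref{thm:slow} are explicit, and so we expect slowly growing sequences to behave better in this respect as well.

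\begin{conjecture}
For sequences as in Theorem \ref{thm:slow}, the logarithmic density of $\Pos(\bb a)$ can be computed to any precision from a linear representation of $\bb a$.
\end{conjecture}

\end{document}
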